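# The Phase Transition in Random Site Subgraphs of a $d$-Dimensional Hamming Torus: the Critical Window and Both of Its Sides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keep each vertex of the $a_1n\times\cdots\times a_dn$ Hamming torus independently with probability $p$. Sivakoff found the constant $\lambda_c$ at which a giant component emerges when $p=\lambda/n$, and described the components for fixed $\lambda\neq\lambda_c$. We describe the transition itself, for every $d\ge2$ and all $a_1,\dots,a_d>0$. There is a critical point $p_c$ with a window of relative width $N^{-1/3}$, where $N\asymp n^{d-1}$. Inside the window, the component sizes divided by a constant times $N^{2/3}$ converge to Aldous's Brownian excursion lengths. Whenever $\varepsilon\to0$ and $\varepsilon^3N\to\infty$, the largest component is asymptotic to an explicit multiple of $\varepsilon^{-2}\log(\varepsilon^3N)$ at $p=(1-\varepsilon)p_c$, and of $\varepsilon N$ at $p=(1+\varepsilon)p_c$. In the second case every other component has $O(\varepsilon^{-2}\log(\varepsilon^3N))$ vertices. We also show that $\lambda_c/n$ lies in the window only when $d\le4$. At $p=\lambda_c/n$ the largest component has order $n^{2(d-1)/3}$ for $d\le 4$, but order $n^2\log n$ for $d\ge5$.

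## 1 Introduction

The Erdős–Rényi random graph $G(n,p)$ acquires a giant component as $np$ passes $1$. Bollobás [7] and Łuczak [22] showed how this happens. If $\varepsilon\to0$ and $\varepsilon^3n\to\infty$, the largest component has about $2\varepsilon^{-2}\log(\varepsilon^3n)$ vertices at $np=1-\varepsilon$ and about $2\varepsilon n$ vertices at $np=1+\varepsilon$. Between these regimes, at $np=1+\tau n^{-1/3}$, Aldous [4] proved that the component sizes divided by $n^{2/3}$ converge to a random sequence $\mathbf Z_\tau$. This is the decreasing sequence of lengths of the excursions of $B_s+\tau s-s^2/2$ above its running minimum, where $B$ is a standard Brownian motion.

Much of this picture is known for random *edge* subgraphs of the hypercube and of products of complete graphs. Borgs et al. [9] established the window under a triangle condition, and van der Hofstad and Nachmias [18] found the size of the giant component just above it. Hulshof and Nachmias [19] found the order of the largest component just below it. Blanc-Renaudie, Broutin and Nachmias [5] proved convergence to $\mathbf Z_\tau$. See also [6] for high-dimensional lattice tori, and [16] for the location of the critical point on Hamming graphs.

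Our subject is the random *site* subgraph of the Hamming torus. Fix $d\ge2$ and $a_1,\dots,a_d>0$, and let $n_i=\lfloor a_in\rfloor$. The vertices, or *sites*, form the set $V=\prod_i\{1,\dots,n_i\}$, and two sites are adjacent if they differ in exactly one coordinate. Each site is *occupied* independently with probability $p$. Let $L_1\ge L_2\ge\cdots$ be the component sizes of the subgraph induced by the occupied sites. We write a.a.s. for "with probability tending to $1$", and $o_P(1)$ for a quantity tending to $0$ in probability.

Sivakoff [24] studied $p=\lambda/n$ with $\lambda$ fixed. He proved that a.a.s. $L_1=O(\log n)$ if $\lambda<\lambda_c$, while $L_1\sim c(\lambda)n^{d-1}$ and $L_2=O(\log n)$ if $\lambda>\lambda_c$. Here $\lambda_c$ is the value at which the matrix $(\lambda a_j\mathbf 1_{i\ne j})$ has Perron eigenvalue $1$. Equivalently, $\sum_i\lambda_ca_i/(1+\lambda_ca_i)=1$, since the summands then form a positive left eigenvector.

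Define $p_0$ and $w_1,\dots,w_d$ by
$$w_i=\frac{p_0n_i}{1+p_0n_i},\qquad\sum_iw_i=1,$$
so that $0\le np_0-\lambda_c=O(1/n)$. Put
$$N=p_0|V|,\qquad\alpha=\sum_iw_i(1-w_i),\qquad\beta=\sum_iw_i(1-w_i)^2 .$$
Then $N\sim\lambda_c(\prod_ia_i)n^{d-1}$, and $\alpha,\beta$ converge to positive constants. When the $a_i$ are equal, $\alpha=(d-1)/d$ and $\beta=\alpha^2$. The critical point $p_c=p_c(n)$ is defined in (2.5) in terms of an expected cluster size.

**Theorem 1.1.** *If $p=(1-\varepsilon)p_c$ with $\varepsilon\to0$ and $\varepsilon^3N\to\infty$, then*
$$L_1=\Big(\frac{2\beta}{\alpha^2}+o_P(1)\Big)\varepsilon^{-2}\log(\varepsilon^3N).$$

**Theorem 1.2.** *If $p=(1+\varepsilon)p_c$ with $\varepsilon\to0$ and $\varepsilon^3N\to\infty$, then*
$$L_1=\Big(\frac{2\alpha}{\beta}+o_P(1)\Big)\varepsilon N,\qquad L_2\le\Big(\frac{2\beta}{\alpha^2}+o_P(1)\Big)\varepsilon^{-2}\log(\varepsilon^3N).$$

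**Theorem 1.3.** *If $p=(1+\varepsilon)p_c$ with $\alpha\beta^{-2/3}N^{1/3}\varepsilon\to\tau\in\mathbb R$, then $\beta^{1/3}N^{-2/3}(L_1,L_2,\dots)$ converges in distribution to $\mathbf Z_\tau$ in $\ell^2$.*

The next lemma compares $p_c$ with Sivakoff's threshold.

**Lemma 1.4.** *There are constants $c,C>0$ such that, for large $n$,*
$$c/n\le np_c-\lambda_c\le C/n+o(N^{-1/3}).$$

Since $N^{-1/3}\asymp n^{-(d-1)/3}$, Theorems 1.1 and 1.3 now cover the value $\lambda=\lambda_c$, which is omitted in [24].

**Corollary 1.5.** *Let $p=\lambda_c/n$.*

- *If $d\le3$, then $\beta^{1/3}N^{-2/3}(L_1,L_2,\dots)$ converges in distribution to $\mathbf Z_0$.*
- *If $d=4$, then $L_1/n^2$ and $n^2/L_1$ are tight.*
- *If $d\ge5$, then a.a.s. $L_1=\Theta(n^2\log n)$.*

We do not prove a matching lower bound on $L_2$ in Theorem 1.2. For $d\ge4$ we also do not give a closed formula for $p_c$ that is accurate to within the window.

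For $d=2$ the model is the line graph of a random bipartite graph, whose near-critical behavior has been studied in detail (see [10, 15] and their references). Our contribution is the case $d\ge3$, where we know of no earlier results in these regimes. The theorems on edge subgraphs quoted above do not apply, because one occupied site joins $d$ cliques at once. The general theorem on site percolation of Diskin, Krivelevich and Markbreit [14] concerns fixed $\varepsilon$, and it assumes an edge expansion that fails for these cliques. The closest analogue is high-order connectivity in random hypergraphs [11, 12]. There Cooley, Kang and Koch [12] find the giant component under the additional condition $\varepsilon^2n^{1-\delta}\to\infty$, and state the width of the window as a conjecture.

Following [5], we start from a slightly subcritical configuration and sprinkle further sites. The new ingredients are two estimates on how the subcritical clusters join. Lemma 3.2 gives the exponential moments of an exploration whose steps are whole clusters. Proposition 4.1 shows that the number of sites joining two unions of large clusters is nearly proportional to the product of their weights, simultaneously for all such unions. The corresponding estimate in [5] holds in an $\ell^2$ sense over pairs of clusters.

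In Section 2 we define $p_c$, estimate subcritical clusters and prove Lemma 1.4. In Section 3 we prove Theorem 1.1. In Section 4 we prove Theorem 1.2 in four steps: we count the sites joining large clusters, merge those clusters, bound the giant component from above, and rule out components of intermediate size. Theorem 1.3 is proved in Section 5.

## 2 Location of the threshold

Throughout, $n$ is large, and $c,C$ are positive constants depending only on $d$ and the $a_i$, unless a subscript indicates otherwise. Inequalities between vectors or matrices are entrywise.

### 2.1 Clusters of Lines

A *line of type $i$* is a set of $n_i$ sites that agree outside coordinate $i$. There are $\Theta(N)$ lines, which we denote by $x,y,z$. Write $x\sim y$ if $x\ne y$ and the two lines share a site. Write $x\leftrightarrow y$ if they are connected in the incidence graph of lines and occupied sites. The equivalence classes are *clusters*, and $\mathcal C_x$ is the cluster of $x$. Components of the site subgraph correspond to clusters with more than one line.

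Give a line $x$ of type $i$ the weight $w_x=w_i$, and let $w(A)=\sum_{x\in A}w_x\asymp|A|$. The lines of type $i$ have total weight $N(1-w_i)$, so $\langle w,w\rangle=\alpha N$. Define
$$T(x,y)=p_0\mathbf 1_{x\sim y},\qquad\Pi(x,y)=\frac{w_xw_y}{\alpha N}.$$
Then $Tw=w$, and $\Pi$ is the orthogonal projection onto $w$. We write $p=up_0$ and set
$$G(x,y)=\mathbb P(x\leftrightarrow y),\quad g_x=\mathbb E\,w(\mathcal C_x),\quad S_k=\sum_{\text{clusters }A}w(A)^k,\quad\chi=\chi(u)=\frac{\mathbb ES_2}{\alpha N}=\frac{\langle w,g\rangle}{\alpha N}.$$
The function $\chi$ is continuous and increasing, with $\chi(0)=1$. By symmetry $g$ is a *type vector*, meaning that $g_x$ depends only on the type of $x$. Hence $g\le C\chi$.

To *explore* from a set of discovered lines, process the discovered lines one at a time, according to a fixed rule. Processing $y$ means testing its untested sites one by one, and we write $(y,v)$ for the test of $v$. When a site is found occupied, all lines through it become discovered. Let $\xi_v$ be the indicator that $v$ is occupied.

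We use the BK inequality: the probability that increasing events occur on disjoint sets of sites is at most the product of their probabilities. We also condition on clusters. For a set $B$ of lines, let $\mathcal C_y^B$ be the cluster of $y$ after all sites on lines of $B$ are removed, with $\mathcal C^B_y=\emptyset$ for $y\in B$. The event that $B$ is a cluster depends only on the removed sites, and on this event $\mathcal C_y=\mathcal C_y^B$ for $y\notin B$. Thus new clusters, revealed in succession, are dominated by independent copies. In particular, for nondecreasing $\varphi\ge0$,
$$\operatorname{Var}\sum_Aw(A)\varphi(w(A))\le\mathbb E\sum_Aw(A)^2\varphi(w(A))^2.\tag{2.1}$$

Call a nonnegative matrix *tame* if its row and column sums are $O(1)$, and *diffuse* if in addition its entries are $O(1/n)$. Both $T$ and $\Pi$ are diffuse. The product of a tame and a diffuse matrix is diffuse, and the product of a tame matrix with $\Pi$ is at most $C\Pi$.

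**Lemma 2.1.** *There are a constant $\eta_0\in(0,1)$ and tame matrices $R\ge I$ and $Z$, commuting with $T$, such that $(I-T)Z=I-\Pi$ and the following holds. If $0\le\eta\le\eta_0$ and $f,h\ge0$ satisfy $f\le h+(1+\eta)Tf$, then*
$$f\le Rh+(1+C\eta)\Pi f.$$

*Proof.* Given $x$ and $y$, choose types $i_0,\dots,i_k$, with $k\in\{d-1,d\}$ and consecutive types distinct, which start at the type of $x$, end at the type of $y$, and include every type. A step from a line of type $i$ to a crossing line of type $j$ chooses coordinate $i$ freely and forgets coordinate $j$. So the $\Theta(n^k)$ walks from $x$ with these types end equally often at each line of type $i_k$. Hence $Q=(T+\dots+T^d)/d\ge c_1\Pi$ for a constant $c_1\in(0,1)$.

The matrix $Q_0=Q-c_1\Pi$ is symmetric and nonnegative, and $Q_0w=(1-c_1)w$. So $Q_0^k$ has row sums at most $C(1-c_1)^k$, and $(I-Q)\sum_{k\ge0}Q_0^k=I-\Pi$. We may therefore take
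$$Z=\Big(\frac1d\sum_{k=1}^d\sum_{j=0}^{k-1}T^j\Big)\sum_{k\ge0}Q_0^k .$$

Let $R_0=2^d\sum_{j=0}^{d-1}T^j$. Iterating the hypothesis $k$ times and averaging over $1\le k\le d$ gives
$$f\le R_0h+(1+\eta)^d(c_1\Pi f+Q_0f).$$
Choose $\eta_0$ with $(1+\eta_0)^d(1-c_1)<1$, and iterate in the last term. This gives the claim with $R=\sum_k(1+\eta_0)^{dk}Q_0^kR_0$, since the coefficient of $\Pi f$ is $c_1(1+\eta)^d/(1-(1+\eta)^d(1-c_1))=1+O(\eta)$. ∎

The next lemma adapts the tree-graph bounds of Aizenman and Newman [2]. The use of mixing to bound $G$ is in the spirit of [18]. Let
$$D(x,y)=\mathbb E[w(\mathcal C_x);x\leftrightarrow y],\qquad H=R(I+T)+\chi\Pi .$$

**Lemma 2.2.** *Let $u\le1+\eta_0$.*

*(a) For $k\ge1$, $\mathbb E\,w(\mathcal C_x)^k\le k!\,C^k\chi^{2k-1}$. In particular $\mathbb ES_k\le C_kN\chi^{2k-3}$ for $k\ge2$.*

*(b) $D\le C\chi(R'+\chi^2\Pi)$ for a tame matrix $R'$. Consequently, for diffuse $J$,*
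$$\sum_{x,y}J(x,y)D(x,y)\le CN\chi\Big(\frac1n+\frac{\chi^2}N\Big),\tag{2.2}$$
*and $D(x,y)\le C\chi(1/n+\chi^2/N)$ whenever $x\sim y$.*

*(c) For every set $B$ of lines, $g_y-\mathbb E\,w(\mathcal C_y^B)\le C\chi\,(H\mathbf 1_B)(y)$.*

*Proof.* (a) If $k$ lines are connected to $x$, they are joined to it in the incidence graph by $2k-1$ paths, possibly trivial, forming one of at most $2^kk!$ binary tree shapes. Direct these paths away from $x$. Once their initial nodes are omitted, they use disjoint sites. The expected number of nodes reached from a given line or site is at most $C\chi$. Now apply BK and sum from the leaves inward.

(b) By BK, $G\le I+uTG$. Applying Lemma 2.1 to each column gives $G\le R+C\chi\Pi$. The paths joining three connected lines branch either at a line or at a site, so
$$\mathbb P(x\leftrightarrow y\leftrightarrow z)\le\sum_{x'}G(x,x')G(y,x')G(z,x')+p\sum_{x',y',z'}G(x,x')G(y,y')G(z,z'),\tag{2.3}$$
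where the last sum is over distinct lines through a common site. Summing against $w_z$ gives $D\le C\chi\,G(I+T)G$. This proves the first bound, and (2.2) follows. For the last claim take $J=T$, and note that for $x\sim y$ the value $D(x,y)$ depends only on the two types.

(c) For $y\in B$ use $H\ge I$. Otherwise, a line of $\mathcal C_y\setminus\mathcal C^B_y$ is reached by a self-avoiding path through an occupied site $v$ on some $z\in B$. The line $x$ preceding $v$ is either $z$ itself or crosses $z$ at $v$. By BK, the expected weight lost is at most $C\chi\,(G(I+T)\mathbf 1_B)(y)$. ∎

The following lemma lets us work with weights in place of numbers of sites.

**Lemma 2.3.** *Let $u\to1$ and fix $\eta>0$. A.a.s., for every cluster $A$, the number $s$ of occupied sites on its lines satisfies $|w(A)-\alpha s|\le\eta\,w(A)+C_\eta\log n$.*

*Proof.* Explore $A$ from one of its lines. Let $\ell_i$ be the number of lines of type $i$ in $A$, and let $s_i$ be the number of occupied sites found while processing them. These lines make at most $n_i\ell_i$ tests, whose outcomes can be read from an i.i.d. sequence. By Chernoff's inequality and a union bound over the starting line, $i$ and $\ell_i$, a.a.s. for every cluster
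$$s_i\le\frac{w_i}{1-w_i}\ell_i+r,\qquad r=\eta|A|+C_\eta\log n .$$
Apart from the starting line, each line of type $i$ is discovered from a line of another type, so $\ell_i\le1+s-s_i$. Together these inequalities give $s_i\le w_is+O(r)$. Since $\sum s_i=s$ and $\sum w_i=1$, it follows that $s_i=w_is+O(r)$. The same two inequalities now give $\ell_i=(1-w_i)s+O(r)$. So $w(A)=\alpha s+O(r)$, and we rescale $\eta$. ∎

### 2.2 The Expected Cluster Weight

Put $\nabla=1/n+\chi^3/N$. This plays the role of the triangle diagram in [2, 9]. Fix a site $v$, make it vacant, and consider the cluster of the line of type $i$ through $v$. Let $Y_i$ be its weight if it contains no other line through $v$, and let $Y_i=0$ otherwise.

**Lemma 2.4.** *For $u\le1+\eta_0$ and $i\ne j$, we have $\mathbb E\,Y_iY_j\ge g_ig_j-C\chi^2\nabla$.*

*Proof.* Let $x,y$ be the two lines. If $x\not\leftrightarrow y$ then $v$ is already vacant, so
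$$Y_iY_j\ge w(\mathcal C_x)w(\mathcal C_y)\mathbf 1_{x\not\leftrightarrow y}\Big(1-\sum_{z\ni v,\ z\ne x,y}(\mathbf 1_{z\leftrightarrow x}+\mathbf 1_{z\leftrightarrow y})\Big).$$
By conditioning on one of the two clusters and using Lemma 2.2(b), each subtracted term has mean at most $C\chi^2\nabla$. By conditioning on $\mathcal C_x$ and using Lemma 2.2(c), the main term has mean at least $g_ig_j-C\chi\sum_zH(y,z)D(x,z)$. The quantity $\mathbb EY_iY_j$ does not depend on $v$, so we may average over $v$. By Lemma 2.2(b), the average of the last sum is at most
$$N^{-1}\sum_{x,z}(TH)(x,z)D(x,z)\le C\chi\nabla.\qquad∎$$

Define
$$\kappa(u)=u-1+\frac1{\chi(u)},\tag{2.4}$$
which would vanish for the approximating branching process. Let $u_*$ solve $\chi(u_*)=N^{1/3}/\log n$, and set
$$u_c=u_*+\frac1{\chi(u_*)}=1+\kappa(u_*),\qquad p_c=u_cp_0.\tag{2.5}$$

**Proposition 2.5.** *There is $c_0>0$ such that $\mathcal I=\{u:\chi(u)\le c_0N^{1/3}\}$ is contained in $[0,1+\eta_0]$, and on $\mathcal I$,*
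$$\tfrac12\le\chi'/\chi^2\le\tfrac32,\qquad0\le\kappa\le C(1/n+\chi^2/N),\qquad g=\chi w+O(\chi\kappa).$$
*If $\chi(u)=o(N^{1/3})$, then $u_c-u=(1+o(1))/\chi(u)$.*

*Proof.* Let $u\le1+\eta_0$. The type vector $r=w+uTg-g$ is nonnegative by BK, and $\langle w,r\rangle=\alpha N\chi\kappa$. So $\kappa\ge0$ and $r=O(\chi\kappa)$.

On type vectors, $\langle f,Tf\rangle=N((\sum f_i)^2-\sum f_i^2)$. This form has only one positive eigenvalue, so $T$ is negative semidefinite on the type vectors orthogonal to $w$. Since $(I-uT)(g-\chi w)=\chi\kappa w-r$, we obtain $g-\chi w=O(\chi\kappa)$. Therefore
$$N\sum_{i\ne j}g_ig_j=\langle g,Tg\rangle=\alpha N\chi^2(1+O(\kappa^2)).$$

Changing $v$ from vacant to occupied increases $S_2$ by at least $\sum_{i\ne j}Y_iY_j$. By conditioning on clusters, the mean increase is at most $\sum_{i\ne j}g_ig_j$. Russo's formula and Lemma 2.4 give
$$\kappa'=1-\chi'/\chi^2=O(\kappa^2+\nabla).\tag{2.6}$$

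We have $\kappa(0)=0$ and $\kappa\le2$. So Grönwall's inequality gives $\kappa(u)\le C\int_0^u\nabla$, which is at most $C(1/n+c_0^3)$ on $\mathcal I\cap[0,1+\eta_0]$. For small $c_0$ it follows that $|\kappa'|\le1/2$ and $u<1+\kappa<1+\eta_0$ there. In particular $\mathcal I\subset[0,1+\eta_0]$.

Now $\chi^3\le2\chi\chi'$, so the integral bound improves to $\kappa\le C(1/n+\chi^2/N)$, and (2.6) becomes $\kappa'=O(\nabla)$. Write $\chi_*=\chi(u_*)$. Since $|u-u_*|\le2/\chi+2/\chi_*$, integrating once more gives
$$\Big|u_c-u-\frac1\chi\Big|=|\kappa(u_*)-\kappa(u)|\le C\Big(\frac1{n\chi}+\frac1{n\chi_*}+\frac{\chi^2+\chi_*^2}N\Big).$$
This is $o(1/\chi)$ when $\chi=o(N^{1/3})$. ∎

Call a sequence $u=u(n)$ *admissible* if $\chi(u)\to\infty$ and $\chi(u)=o(N^{1/3})$. For such a sequence,
$$|u-1|\le C(1/n+1/\chi),\qquad g=(1+o(1))\chi w.\tag{2.7}$$

*Proof of Lemma 1.4.* The upper bound follows from Proposition 2.5 at $u_*$.

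For the lower bound, estimate $g_x$ by summing over self-avoiding paths from $x$. After its first step, such a path has at most $n_i-1$ sites by which to leave a line of type $i$. With $\bar n=\max n_i$, we have $p(n_i-1)(1-w_i)\le u(1-1/\bar n)w_i$. Hence
$$\chi\le1+u\sum_{k\ge0}\big(u(1-1/\bar n)\big)^k .$$
This gives $\chi(1-u+u/\bar n)\le1+u/\bar n$, an inequality that is trivial when the series diverges. Equivalently, $\kappa\ge(u/\bar n)(1-1/\chi)$. Now take $u=u_*$. ∎

### 2.3 The Second Moment and the Tail

**Lemma 2.6.** *For admissible $u$, we have $\mathbb ES_3=(\beta+o(1))N\chi^3$ and $\mathbb E\,w(\mathcal C_x)^2=(\beta/\alpha+o(1))\chi^3w_x$.*

*Proof.* By (2.3) and (2.7),
$$\mathbb ES_3\le(1+o(1))N\chi^3\Big(\sum_iw_i^2(1-w_i)+\sum_{i,j,k\text{ distinct}}w_iw_jw_k\Big).$$
The bracket equals $1-2\sum w_i^2+\sum w_i^3=\beta$.

For the lower bound, explore from $x$ and let $M_x=\sum_{\text{tests }(y,v)}(1-w_y)(\xi_v-p)$. Martingale increments are orthogonal, so
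$$\sum_xw_x\mathbb EM_x^2\le uN\sum_ig_i(1-w_i)^2=(\beta+o(1))N\chi .$$
Whether $v$ is tested, and from which line, does not depend on $\xi_v$. So the contribution of $v$ to $\mathbb E[w(\mathcal C_x)M_x]$ is $p(1-p)$ times the expected product of its coefficient and the increase in $w(\mathcal C_x)$ caused by occupying $v$. If $x$ lies in the cluster counted by $Y_i$, the coefficient is $1-w_i$ and the increase is at least $\sum_{j\ne i}Y_j$. By Lemma 2.4,
$$\sum_xw_x\mathbb E[w(\mathcal C_x)M_x]\ge(1-p)uN\sum_{i\ne j}(1-w_i)\mathbb EY_iY_j\ge(\beta-o(1))N\chi^2 .$$
The Cauchy–Schwarz inequality now gives $\mathbb ES_3\ge(\beta-o(1))N\chi^3$.

Let $\mu_x=\mathbb E\,w(\mathcal C_x)^2$. Dominate the clusters of the lines discovered from $x$ by independent copies, and expand the square. This gives $\mu\le C\chi^2w+uT\mu$, so $\mu\le(1+o(1))\Pi\mu$ by Lemma 2.1. The type vectors $\mu$ and $\Pi\mu$ have the same inner product with $w$. Hence $\mu=(1+o(1))\Pi\mu$, and $\Pi\mu=w\,\mathbb ES_3/(\alpha N)$. ∎

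The next proof uses the relative entropy method of Dewan and Muirhead [13] and Hutchcroft [20].

**Lemma 2.7.** *For $u'\in\mathcal I$, $u\in[1/2,2]$ and $k>0$,*
$$\mathbb P_u(w(\mathcal C_x)\ge k)\le C\chi(u')\big(1/k+(u-u')^2\big).\tag{2.8}$$
*If $u$ is admissible and $\chi^{-2}\le\delta\le1$, then $\mathbb E\min(w(\mathcal C_x),\delta\chi^2)\le C\sqrt\delta\,\chi$.*

*Proof.* Under $u'$, the exploration of $\mathcal C_x$ makes at most $Cn\chi(u')$ tests on average. Each test has relative entropy at most $C(u-u')^2/n$ with respect to a test under $u$. Let $q',q$ be the probabilities of the event under $u',u$. The chain rule and data processing give
$$C\chi(u')(u-u')^2\ge q'\log\frac{q'}q+(1-q')\log\frac{1-q'}{1-q}\ge-\frac qe+q-q'.$$
Since $q'\le C\chi(u')/k$, this proves (2.8).

For $1\le k\le\chi(u)^2$, choose $u'\le u$ with $\chi(u')=\sqrt k$. Then $u-u'\le2/\sqrt k$ by Proposition 2.5, so the tail is at most $C/\sqrt k$. Integrating over $k$ gives the second claim. ∎

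## 3 Subcritical behavior

All remaining proofs use the following construction. Let $u_0$ be admissible. From now on
$$\chi=\chi(u_0),\qquad m=N/\chi^3\to\infty,$$
and $\mathcal C_x$, $g$, $D$, $H$, $S_k$ and $\leftrightarrow$ refer to a configuration $\omega_0$ with parameter $u_0$. We call its clusters *blocks*.

Suppose that $(u-u_0)\chi\to b\in(0,2]$. We obtain a configuration $\omega$ with parameter $u$ by adding to $\omega_0$ an independent set of *sprinkled* sites, each present with probability
$$p'=1-e^{-\nu p_0},\qquad\nu=(u-u_0)(1+O(1/n)).$$
The word "cluster" now refers to $\omega$, and $\mathcal C_x^+$ is the cluster of $x$.

### 3.1 A Random Walk Whose Steps Are Blocks

Start with $\mathcal E_0=\mathcal C_x$. At step $j$, choose by a fixed rule a line $y\in\mathcal E_{j-1}$ that has not been chosen before. Test whether its sites are sprinkled, omitting those for which this is already known. Obtain $\mathcal E_j$ by adding the blocks of all lines through the sprinkled sites, revealing each new block by exploration in $\omega_0$.

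Let $\chi^2t_j$ be the total weight of the lines chosen so far, and let $\chi^2W_j$ be the weight of the rest of $\mathcal E_j$. The process ends when $W_j=0$, and then $\mathcal E_j=\mathcal C_x^+$.

Call a set $\mathcal E$ of lines *spread* if $T\mathbf 1_{\mathcal E}\le C_1(n^{-1/2}+|\mathcal E|/N)$. The next lemma takes the place of the plane bound in [24] and the degree bounds in [12].

**Lemma 3.1.** *For a suitable constant $C_1$, all the sets $\mathcal E_j$ are spread with probability at least $1-e^{-c\sqrt n}$.*

*Proof.* Fix a line $z$. Give each test $(y,v)$, of either kind, the value $\sum_{y'\ni v,\,y'\ne y}T(z,y')\le C/n$. Then $(T\mathbf 1_{\mathcal E_j})(z)$ is at most $p_0$ plus the total value $X$ of the successful tests so far. The compensator $\bar X$ of $X$ is at most $(u_0+\nu)(T^2\mathbf 1_{\mathcal E_j})(z)$, and $u_0+\nu\to1$.

For small $c$, the process $\exp(cn(X-(1+\eta_0/2)\bar X))$ is a supermartingale. Apply the maximal inequality and a union bound over $z$. With the stated probability, for all $j$,
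$$T\mathbf 1_{\mathcal E_j}\le2n^{-1/2}+(1+\eta_0)\,T(T\mathbf 1_{\mathcal E_j}).$$
Now apply Lemma 2.1. ∎

**Lemma 3.2.** *There is $c_2>0$ such that the following holds for each fixed $|\lambda|\le c_2$. Uniformly over histories in which $\mathcal E_{j-1}$ is spread and $\Delta=\chi|\mathcal E_{j-1}|/N\le1$,*
$$\log\mathbb E\big[e^{\lambda(W_j-W_{j-1})}\,\big|\,\text{past}\big]=(t_j-t_{j-1})\Big[(b-1)\lambda+\frac{b\beta}{2\alpha}\lambda^2+O\big(|\lambda|^3+|\lambda|\sqrt\Delta\big)+o(1)\Big].\tag{3.1}$$

*Proof.* Condition on the past. Write $\mathcal E=\mathcal E_{j-1}$, and let $X$ be the weight added at step $j$, so that $W_j-W_{j-1}=(X-w_y)/\chi^2$.

Define $\tilde X$ by sprinkling every site of $y$ afresh, and adding an independent copy of $w(\mathcal C_z)$ for each line $z\ne y$ through a sprinkled site. We can couple so that $X\le\tilde X$. By (2.7), $\mathbb E\tilde X=bw_y+o(1)$. By Lemmas 2.2(a) and 2.6,
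$$\mathbb Ee^{\lambda w(\mathcal C_z)/\chi^2}=1+\frac{w_z}\chi\Big(\lambda+\frac{\beta\lambda^2}{2\alpha}+O(|\lambda|^3)+o(1)\Big).$$
Since $p'=(b+o(1))p_0/\chi$ and $Tw=w$, it follows that
$$\log\mathbb Ee^{\lambda\tilde X/\chi^2}=\frac{bw_y}{\chi^2}\Big(\lambda+\frac{\beta\lambda^2}{2\alpha}+O(|\lambda|^3)+o(1)\Big).\tag{3.2}$$
By convexity in $\lambda$, this also gives $\mathbb E[\tilde Xe^{2c_2\tilde X/\chi^2}]\le C$ when $c_2$ is small.

We next bound $\mathbb EX$ from below. Call a site of $y$ *fresh* if it lies on no other line of $\mathcal E$. Fresh sites have not been tested for sprinkling. Since $\mathcal E$ is spread, all but $o(n)$ sites of $y$ are fresh. Inclusion–exclusion over the lines that cross $y$ at fresh sprinkled sites gives
$$X\ge\sum_zw(\mathcal C_z^{\mathcal E})-\sum_{z\ne z'}w(\mathcal C^{\mathcal E}_z)\mathbf 1\{z'\in\mathcal C^{\mathcal E}_z\}.$$
We have $TH\mathbf 1_{\mathcal E}=R(I+T)T\mathbf 1_{\mathcal E}+\chi\Pi\mathbf 1_{\mathcal E}\le o(1)+C\Delta$. So by Lemma 2.2(c), the first sum has mean at least $bw_y-C\Delta-o(1)$.

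In the second sum, pairs meeting $y$ at different sites contribute at most $C\nu^2\chi=o(1)$ to the mean. Pairs meeting $y$ at the same site contribute at most $C\nu\max_{z\sim z'}D(z,z')=o(1)$, by Lemma 2.2(b). Thus $\mathbb E(\tilde X-X)\le C\Delta+o(1)$. By Cauchy–Schwarz,
$$\big|\mathbb Ee^{\lambda\tilde X/\chi^2}-\mathbb Ee^{\lambda X/\chi^2}\big|\le\frac{|\lambda|}{\chi^2}\mathbb E\big[(\tilde X-X)e^{c_2\tilde X/\chi^2}\big]\le\frac{C|\lambda|}{\chi^2}\big(\sqrt\Delta+o(1)\big).$$
Together with (3.2), this proves (3.1). ∎

### 3.2 The Size of the Largest Component

*Proof of Theorem 1.1.* Let $u=(1-\varepsilon)u_c$. Fix a small $\gamma>0$ and choose $u_0$ so that $\chi=\gamma/\varepsilon$. By Proposition 2.5, $b=1-\gamma$. Put
$$\lambda_0=\frac{\alpha\gamma}\beta,\qquad\rho=\frac{\alpha\gamma^2}{2\beta}.\tag{3.3}$$

Let $s\to\infty$ with $s=O_\gamma(\log m)$. Stop the walk as soon as $W_j=0$, or $W_j+t_j\ge s$, or $\mathcal E_j$ is not spread. Until then $\Delta\le Cs/m=o(1)$. So for $\lambda=\theta\lambda_0$ with $0\le\theta\le2$, the bracket in (3.1) equals
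$$\rho\big((\theta-1)^2-1\big)+O(\gamma^3).\tag{3.4}$$

*Upper bound.* Let $\rho'=(1-C\gamma)\rho$, which is less than $\lambda_0$. By (3.4), the stopped process $\exp(\lambda_0W_j+\rho't_j)-1$ is a nonnegative supermartingale. By Lemma 2.2(a), its initial mean is at most $C/\chi$. Hence
$$\mathbb P(w(\mathcal C_x^+)\ge s\chi^2)\le C\chi^{-1}e^{-\rho's}+e^{-c\sqrt n}.$$
The expected number of clusters of weight at least $s\chi^2$ is at most $CN/(s\chi^2)$ times this bound. It tends to $0$ when $\rho's=\log m$.

*Lower bound.* We have $\mathbb E\,w(\mathcal C_x)\le C\chi$, $\mathbb E\,w(\mathcal C_x)^2\ge c\chi^3$ and $\mathbb E\,w(\mathcal C_x)^4\le C\chi^7$. So for a small constant $c_3$, at least half of the second moment comes from the event $\{W_0\ge c_3\}$. By Cauchy–Schwarz, this event has probability at least $c/\chi$.

Condition on an initial block with $W_0\ge c_3$. Let $\eta=\gamma^{1/3}$ and $\lambda=(1+\eta)\lambda_0$. Define a law $\mathbb Q$ by reweighting each step, up to the stopping time, in proportion to $e^{\lambda(W_j-W_{j-1})}$. For small $\gamma$ the error in (3.4) is much smaller than $\eta^2\rho$. So both
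$$e^{-\eta\lambda_0W_j}\qquad\text{and}\qquad e^{\eta\lambda_0W_j-4\eta^2\rho t_j}$$
are $\mathbb Q$-supermartingales. At the stopping time $t\le s$, and therefore
$$\mathbb Q(W=0)\le e^{-c_3\eta\lambda_0},\qquad\mathbb Q\big(\lambda_0(W-W_0)>5\eta\rho s\big)\le e^{-\eta^2\rho s}=o(1).$$
Outside these two events, (3.4) gives
$$\frac{d\mathbb P}{d\mathbb Q}\ge e^{-\lambda(W-W_0)-\rho t}\ge e^{-(1+10\eta)\rho s}.$$
Using Lemma 3.1, we conclude that
$$\mathbb P(w(\mathcal C_x^+)\ge s\chi^2)\ge c_\gamma\chi^{-1}e^{-(1+10\eta)\rho s}-e^{-c\sqrt n}.$$

Take $(1+10\eta)\rho s=(1-\gamma)\log m$, and let $Y$ be the total weight of the clusters of weight at least $s\chi^2$. Then $\mathbb EY\ge c_\gamma\chi^2m^\gamma$. Proposition 2.5 and monotonicity give $\chi(u)\le2/\varepsilon$. Apply (2.1) at parameter $u$, split the sum at weight $\chi^2\log^2m$, and bound the upper part by Lemma 2.2(a). This gives
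$$\operatorname{Var}Y\le\chi^2(\log m)^2\,\mathbb EY+C_\gamma\chi^4m\,e^{-c_\gamma\log^2m}=o\big((\mathbb EY)^2\big).$$
So a.a.s. $Y>0$.

Finally, $\chi^2/\rho=2\beta/(\alpha\varepsilon^2)$ and $\log m\sim\log(\varepsilon^3N)$. Since $\gamma$ is arbitrary, the largest cluster weight is $(2\beta/\alpha+o_P(1))\varepsilon^{-2}\log(\varepsilon^3N)$. This is of larger order than $\log n$, so Lemma 2.3 completes the proof. ∎

## 4 Supercritical behavior

### 4.1 Counting the Sites between Large Blocks

In this subsection $u_0$ is any admissible sequence. Let $\zeta=\min(\chi,n)^{-1/5}$, let $\zeta\le\delta\le1$, and put $\Lambda=N/(\delta\chi)^2$. A block is *large* if its weight is at least $\delta\chi^2$, and *small* otherwise. Let $\mathcal U$ be the union of the large blocks.

Consider a site that lies on lines of two different large blocks. It is a *bridge* if exactly two of its lines belong to $\mathcal U$, and it is *bad* otherwise. For disjoint unions $U,U'$ of large blocks, let $K(U,U')$ be $p_0$ times the number of bridges between them.

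**Proposition 4.1.** *A.a.s. there are at most $\zeta\Lambda/p_0$ bad sites, and for all disjoint unions $U,U'$ of large blocks,*
$$\Big|K(U,U')-\frac{w(U)w(U')}{\alpha N}\Big|\le C\zeta\Lambda .$$

*Proof.* We first bound several error terms that do not depend on $U$ or $U'$.

Let $\theta=1/(\delta\chi)\le\zeta^4$. Markov's inequality gives $\mathbb P(x\in\mathcal U)\le C\theta$ and $\mathbb P(x\in\mathcal U,\,x\leftrightarrow y)\le D(x,y)/(\delta\chi^2)$. Suppose that $J(x,x',z)\ge0$, and that its sum over $z$ and its sum over $x$ are diffuse matrices. Define
$$\mathcal D(J)=\sum_{x,x',z\in\mathcal U,\ x\not\leftrightarrow z}J(x,x',z).$$
Either the three lines lie in distinct blocks, or $x'$ is connected to exactly one of $x$ and $z$. Membership of $\mathcal U$ is an increasing event, so BK and (2.2) give
$$\mathbb E\mathcal D(J)\le CN\theta^2(\theta+1/n+\chi^2/N)\le C\zeta^4\Lambda .$$
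We apply this to
$$J_1=p_0\mathbf 1\{x,x',z\text{ are distinct and share a site}\},\qquad J_2=T(x,x')\sum_{y\ni x\cap x'}(ZT)(y,z).$$
The sums of $J_1$ are at most $dT$. Those of $J_2$ are at most $CT$ and $C(I+T)ZT$. Note that $p_0$ times the number of bad sites is at most $\mathcal D(J_1)$.

Similarly, $\mathcal W=\sum_{x,z\in\mathcal U,\,x\not\leftrightarrow z}(TZT)(x,z)$ has mean at most $C\Lambda$. The expected number of large blocks is at most $\mathbb ES_2/(\delta\chi^2)^2\le\Lambda/\chi$. So a.a.s.
$$\mathcal D(J_1),\mathcal D(J_2)\le\zeta\Lambda,\qquad\mathcal W\le\Lambda/\zeta,\qquad\#\{\text{large blocks}\}\le k:=\frac\Lambda{\zeta\chi}.\tag{4.1}$$

Now fix two sets $X,X'$ of at most $k$ lines each. Explore in $\omega_0$ from $X$, obtaining a union of blocks $U$. If $X'\cap U=\emptyset$, continue by exploring from $X'$, obtaining a disjoint union of blocks $U'$. The vector $f=ZT\mathbf 1_U$ is known before the second exploration starts. It satisfies $0\le f\le C$, and by Lemma 2.1,
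$$\langle\mathbf 1_{U'},(T-\Pi)\mathbf 1_U\rangle=\langle\mathbf 1_{U'},f-Tf\rangle.\tag{4.2}$$

For a test $(x,v)$ of the second exploration, let $\varphi(x,v)$ be the sum of $f$ over the lines through $v$ that are still undiscovered. Consider the martingale
$$M=\sum_{(x,v)}\varphi(x,v)(\xi_v-u_0p_0).$$
The sum of the terms $\varphi\,\xi_v$ is exactly $\langle\mathbf 1_{U'}-\mathbf 1_{X'},f\rangle$. The sum of the terms $p_0\varphi$ is
$$\langle\mathbf 1_{U'},Tf\rangle=p_0\sum_{x\in U'}\sum_{y\sim x}f(y)$$
with some pairs $(x,y)$ omitted. A pair is omitted only if $x\cap y$ was tested earlier or $y$ was already discovered. In both cases $x\cap y$ lies on a line $x'\ne x$ of $U\cup U'$.

Suppose that $U,U'\subset\mathcal U$ and that (4.1) holds. Then the omitted terms total at most $\mathcal D(J_2)$, and $\langle\mathbf 1_{U'},Tf\rangle\le\mathcal W$. Using (2.7), we get
$$|\langle\mathbf 1_{U'},f-Tf\rangle|\le|M|+Ck+|u_0-1|\mathcal W+2\mathcal D(J_2)\le|M|+C\zeta\Lambda.\tag{4.3}$$
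Since $\varphi\le C$, in this case the predictable quadratic variation $\langle M\rangle$ is at most $C\mathcal W\le C\Lambda/\zeta$.

Freedman's inequality [17] states that a martingale started at $0$ with increments bounded by $C$ satisfies $\mathbb P(|M|\ge a,\langle M\rangle\le\sigma^2)\le2\exp(-a^2/(2\sigma^2+2Ca))$. Hence
$$\mathbb P\big(|M|\ge\zeta\Lambda,\ \langle M\rangle\le C\Lambda/\zeta\big)\le2e^{-c\zeta^3\Lambda}.$$
Since $N/k\le\chi^3$, there are at most $e^{Ck\log\chi}$ pairs $(X,X')$. Moreover $k\log\chi=o(\zeta^3\Lambda)$, because $\zeta^4\chi\ge\chi^{1/5}$. So a.a.s. the displayed event occurs for no pair.

Under (4.1), every pair of disjoint unions of large blocks arises from some $(X,X')$. By (4.2) and (4.3), all such pairs satisfy $|\langle\mathbf 1_{U'},(T-\Pi)\mathbf 1_U\rangle|\le C\zeta\Lambda$. Finally, $\langle\mathbf 1_{U'},T\mathbf 1_U\rangle$ differs from $K(U,U')$ by at most $d^2p_0$ for each bad site. ∎

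### 4.2 Merging Large Blocks

We now begin the proof of Theorem 1.2. For the rest of Section 4, let $u=(1+\varepsilon)u_c$, fix a small $\gamma>0$, and choose $u_0$ with $\chi=\gamma/\varepsilon$. Then $b=1+\gamma$ and $\gamma\chi^2m=\varepsilon N$.

**Lemma 4.2.** *A.a.s. some cluster has weight at least $(2\alpha^2/\beta-C\gamma)\varepsilon N$.*

The principle that an estimate on all cuts determines the giant component is due to Bollobás, Janson and Riordan [8]. We give a direct proof of the weighted statement we need, using Sellke's construction [23] and the sprinkling argument of Ajtai, Komlós and Szemerédi [3].

*Proof.* Write $\hat w=w/\chi^2$, and fix $\delta=\delta(\gamma)$ small. By (2.1) and Lemma 2.2(a), the variables $S_2$ and $S_3$ are concentrated, and $\sum_Aw(A)\min(w(A),\delta\chi^2)$ has standard deviation $o(N\chi)$. So by Lemmas 2.6 and 2.7, a.a.s. the sums over large blocks satisfy
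$$(1-\gamma^2)\alpha m\le\sum\hat w(A)^2\le2\alpha m,\qquad\sum\hat w(A)^3\le(1+\gamma)\beta m.\tag{4.4}$$
In particular $\sum\hat w(A)\le2\alpha m/\delta$. Condition on a configuration $\omega_0$ satisfying (4.4) and Proposition 4.1.

Sprinkle in two independent rounds, with $\nu_1=b_1/\chi$, where $b_1=1+\gamma-\gamma^2$, and $\nu_2=\nu-\nu_1\ge\gamma^2/(2\chi)$. Using bridges only, round $i$ joins each pair $A,B$ of large blocks independently with probability $1-e^{-\nu_iK(A,B)}$. Uniformly in $U,U'$,
$$\chi^{-1}K(U,U')=\frac{\hat w(U)\hat w(U')}{\alpha m}+o(m).\tag{4.5}$$

Fix $0<h\le\gamma^2$ and mark each large block $A$ independently with probability $1-e^{-h\hat w(A)}$. Let $U$ be the union of the first-round components that contain a mark. By the memoryless property, $U$ can be generated from independent standard exponential variables $\mathsf e_A$ as follows. Start with $U=\emptyset$, and keep adding any block with $\mathsf e_A\le h\hat w(A)+\nu_1K(U,A)$.

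For the final set $U$, put $s=\hat w(U)/(\alpha m)$ and $t=h/2+b_1s$. Let $U'$ be the union of the large blocks outside $U$ with $\mathsf e_A\le t\hat w(A)$. None of them was added, so $\nu_1K(U,U')\le(b_1s-h/2)\hat w(U')$. Comparing with (4.5) shows that $\hat w(U')=o(m)$. Thus
$$s\ge\frac1{\alpha m}\sum\hat w(A)\mathbf 1\{\mathsf e_A\le t\hat w(A)\}-o(1).$$

For a deterministic $t$, the normalized sum has variance $O(1/m)$. By (4.4), its mean $F(t)$ is $2$-Lipschitz and satisfies
$$F(t)\ge(1-\gamma^2)t-(1+\gamma)\frac{\beta t^2}{2\alpha}.$$
By monotonicity, the normalized sum is $F(t)+o_P(1)$ uniformly on $[0,1]$. For a suitable $C$, we have $F(t)\ge t/b_1$ whenever $t\le2\alpha\gamma/\beta-C\gamma^2$. Our random $t$ has $t/b_1=s+h/(2b_1)$, so a.a.s. it is not in this range. Hence a.a.s.
$$\hat w(U)\ge(2\alpha^2\gamma/\beta-C\gamma^2)m,\tag{4.6}$$
with $C$ independent of $h$.

Fix $r>0$. The marked first-round components with $\hat w<r$ have expected total $\hat w$-weight at most $2\alpha hrm/\delta$. Since $h$ is arbitrary, a.a.s. the first-round components with $\hat w\ge r$ together satisfy the bound (4.6), with $C+1$ in place of $C$. There are at most $2\alpha m/(\delta r)$ of them.

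Split these components into two classes, each with $\hat w\ge\gamma^2m$. By (4.5), the second round fails to join the classes with probability at most $e^{-c\gamma^6m}$. If $r=r(\gamma)$ is large, a union bound shows that a.a.s. no such split fails. Then a single cluster contains all of these components, apart from $\hat w$-weight at most $\gamma^2m$. Multiplying by $\chi^2$ proves the lemma. ∎

### 4.3 The Size of the Giant Component

**Lemma 4.3.** *The expected total weight of the clusters of weight at least $N^{2/3}$ is at most $(2\alpha^2/\beta+C\gamma)\varepsilon N$.*

*Proof.* We use the ghost field of Aizenman and Barsky [1]. Color each line $x$ green independently with probability $1-e^{-hw_x}$. For $u'\in[u_0,u]$, let $f_x(u',h)$ be the probability that the cluster of $x$ at parameter $u'$ contains a green line. Put $\Phi=\langle w,f\rangle/(\alpha N)$.

We have $f\le hw+u'Tf$, so Lemma 2.1 gives $f\le((1+o(1))\Phi+Ch)w$. The same bound then holds for $Tf$.

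A vacant site is pivotal only if it is the crossing of a line $y$ in the cluster of $x$, which has no green line, with a line whose cluster has one. The $w$-weighted sum over $x$ of the probability that $y$ is in the cluster of $x$ and this cluster has no green line equals $\partial_hf_y$. So Russo's formula and conditioning on the cluster of $x$ give
$$\alpha N\,\partial_{u'}\Phi\le(1+o(1))\langle\partial_hf,Tf\rangle .$$
Thus $\Psi=\Phi+Ch$ satisfies $\partial_{u'}\Psi\le a\Psi\,\partial_h\Psi$ for some $a=a(n)\to1$.

Given $h_0>0$, put $\psi=\Psi(u_0,h_0)$ and $h(u')=h_0-a\psi(u'-u_0)$. Along this line, while $h>0$, the derivative of $\Psi-\psi$ is at most $a(\Psi-\psi)\partial_h\Psi$. By Grönwall's inequality, $\Psi(u,h(u))\le\psi$ provided that $h(u)>0$.

Take $h_0=s/\chi^2$ with $s$ fixed. The inequality $1-e^{-t}\le t-t^2/2+t^3/6$, with Lemmas 2.2(a) and 2.6, gives
$$\chi\psi\le s\Big(1-\frac{\beta s}{2\alpha}+Cs^2+o(1)\Big).$$
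Choose $s=2\alpha\gamma/\beta+C'\gamma^2$ with $C'$ a large constant. For small $\gamma$ we then have $(1+\gamma)(1-\beta s/(2\alpha)+Cs^2)<1$. Hence $h(u)\ge c_\gamma/\chi^2$, and
$$\Phi(u,h(u))\le s/\chi=(2\alpha/\beta+C'\gamma)\varepsilon .$$
Now $\alpha N\Phi(u,h)=\mathbb E\sum_Aw(A)(1-e^{-hw(A)})$, where the sum is over clusters. Since $h(u)N^{2/3}\to\infty$, the lemma follows. ∎

Since $\gamma$ is arbitrary and $N^{2/3}=o(\varepsilon N)$, Lemmas 4.2 and 4.3 together show that the largest cluster has weight $(2\alpha^2/\beta+o_P(1))\varepsilon N$, and that the second largest has weight $o_P(1)\varepsilon N$. Lemma 2.3 then gives the asymptotics of $L_1$.

### 4.4 The Second Largest Component

Run the walk of Section 3.1, and stop it if $\mathcal E_j$ is not spread or has more than $\gamma^4N/\chi$ lines. Let $\lambda_0,\rho$ be as in (3.3). With $b=1+\gamma$, $\lambda=-\lambda_0$ and $\Delta\le\gamma^4$, the bracket in (3.1) is $-\rho+O(\gamma^3)$. So $\exp(-\lambda_0W_j+\rho't_j)$ is a supermartingale, where $\rho'=(1-C\gamma)\rho$.

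By (2.8) with $u'=u_0$, the probability that $t_j$ ever reaches $1$ is at most $C/\chi$. When it first does so, the supermartingale is at most $C$. If the walk later ends with $t_j\ge s$, the supermartingale is at least $e^{\rho's}$. Hence for $s\ge2$,
$$\mathbb P\big(w(\mathcal C^+_x)\ge s\chi^2,\ |\mathcal C_x^+|\le\gamma^4N/\chi\big)\le C\chi^{-1}e^{-\rho's}+e^{-c\sqrt n}.$$

Take $\rho's=\log m$. As in Section 3.2, the expected number of such clusters tends to $0$. By Section 4.3, a.a.s. every cluster other than the largest has at most $\gamma^3\varepsilon N=\gamma^4N/\chi$ lines. So a.a.s. all of them have weight less than
$$s\chi^2=(2\beta/\alpha+O(\gamma))\,\varepsilon^{-2}\log(\varepsilon^3N).$$
Lemma 2.3 completes the proof of Theorem 1.2. ∎

## 5 Critical behavior

We use the following result of Aldous.

**Proposition 5.1** ([4, Proposition 4]). *For each $n$, take finitely many masses $x_i>0$ and a number $q>0$. Join each pair $i,j$ independently with probability $1-e^{-qx_ix_j}$, and let $\sigma_k=\sum x_i^k$. Suppose that*
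$$\sigma_3/\sigma_2^3\to1,\qquad q-1/\sigma_2\to\tau,\qquad\max_ix_i/\sigma_2\to0 .$$
*Then the decreasing sequence of component masses converges in distribution to $\mathbf Z_\tau$ in $\ell^2$.*

Let $u=(1+\varepsilon)u_c$ be as in Theorem 1.3. Write $l=\log n$, and take $u_0=u_*$ and $\delta=l^{-24}$. Then $\chi=N^{1/3}/l$, $m=l^3$ and $\nu\sim1/\chi$.

We first need a rough bound on $\chi(u)$. The splitting argument in its proof comes from Hutchcroft [21].

**Lemma 5.2.** $\chi(u)\le CN^{1/3}l^5$.

*Proof.* By (2.8), $\mathbb P(|\mathcal C_x^+|\ge k)\le C(\chi/k+1/\chi)$. Let $k_0=\lceil N^{2/3}l^2\rceil$. The probability that some cluster has more than $k_0$ lines is at most $CN/(k_0\chi)\le1/e$.

Take a spanning tree of the incidence graph of such a cluster, rooted at a line. Choose a deepest line $x$ with at least $k_0$ lines strictly below it. Each branch below $x$ contains at most $(d-1)k_0$ lines, so some collection of these branches contains between $k_0$ and $dk_0$ lines. Remove those branches, keep $x$, and repeat.

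This shows that a cluster with more than $djk_0$ lines contains $j$ site-disjoint connected pieces, each with more than $k_0$ lines. By BK, such a cluster exists with probability at most $e^{-j}$. Take $j=\lceil l^2\rceil$ and sum the tail bound over $k\le djk_0$. ∎

*Proof of Theorem 1.3.* Let $\Gamma$ be the graph on the large blocks in which two blocks are adjacent if some sprinkled site lies on a line of each. We find the limit of $\Gamma$, and then show that small blocks do not change it.

**Step 1: the large blocks.** Give each large block the mass $x_A=w(A)/\Theta$, where $\Theta=\alpha\beta^{-1/3}N^{2/3}$. Put $q=\nu\Theta^2/(\alpha N)$. By (2.1) and Lemmas 2.2(a) and 2.6,
$$S_2=\alpha N\chi(1+O_P(l^{-3/2})),\qquad S_3=(\beta+o_P(1))N\chi^3,\qquad S_4=O_P(N\chi^5),$$
where $O_P$ denotes a bound in probability. By Lemma 2.7,
$$\mathbb E\sum_{B\text{ small}}w(B)^2\le CN\chi\,l^{-12}.\tag{5.1}$$
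Small blocks contribute at most $\delta\chi^2S_2$ to $S_3$. So the three estimates also hold for the sums over large blocks.

It follows that $\sigma_2$ has order $1/l$, that $\sigma_3/\sigma_2^3=1+o_P(1)$, and that $\max x_A\le\sigma_4^{1/4}=O_P(l^{-5/4})$. By (2.5), $\nu-1/\chi=u-u_c+o(N^{-1/3})$. Therefore
$$q-\frac1{\sigma_2}=\alpha\beta^{-2/3}N^{1/3}\Big(\nu-\frac1\chi\Big)+O_P(l^{-1/2})=\tau+o_P(1).$$
The hypotheses of Proposition 5.1 thus hold in probability. This suffices, by conditioning on $\omega_0$ and passing to subsequences.

Here $\zeta\le n^{-c}$, while $\nu\Lambda$ and, a.a.s., the number of large blocks are bounded by powers of $l$. By Proposition 4.1, a.a.s. no bad site is sprinkled, and
$$\sum_{A\ne B\text{ large}}|\nu K(A,B)-qx_Ax_B|\le l^C\zeta=o(1).$$
Given $\omega_0$, bridges join the pairs $A,B$ independently with probabilities $1-e^{-\nu K(A,B)}$. So $\Gamma$ can be coupled to agree a.a.s. with the graph in Proposition 5.1. If $\mathbf a$ is the decreasing sequence of weights of the components of $\Gamma$, then $\mathbf a/\Theta$ converges in distribution to $\mathbf Z_\tau$.

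**Step 2: the small blocks.** Let $\mathbf a^+$ be the decreasing sequence of cluster weights in $\omega$. Each component of $\Gamma$ lies in a cluster, so the partial sums of $\mathbf a^+$ dominate those of $\mathbf a$. Summation by parts gives $\langle\mathbf a^+-\mathbf a,\mathbf a\rangle\ge0$. Hence, as in [4],
$$\|\mathbf a^+-\mathbf a\|_2^2\le\|\mathbf a^+\|_2^2-\|\mathbf a\|_2^2 .$$
The right side is the sum of $w_xw_y$ over pairs of lines that are connected in $\omega$ but do not lie in a common component of $\Gamma$.

For such a pair, take a shortest chain of blocks from $x$ to $y$ in which consecutive blocks meet at a sprinkled site. The chain contains a small block $B$. By minimality, its sprinkled sites are distinct, and only those next to $B$ in the chain lie on lines of $B$. So either $x\in B$, or there is a sprinkled site on a line of $B$ from which $x$ is reached in $\omega$ without using another site on a line of $B$. The same holds for $y$, and the two connections use disjoint sites.

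Given that $B$ is a block, the sites on no line of $B$ are still independently occupied in $\omega$ with probability $up_0$. By BK, the conditional expected number of such pairs $(x,y)$ is at most $C|B|^2(1+\nu\chi(u))^2$. By Lemma 5.2 this is at most $C|B|^2l^{12}$. Now (5.1) gives
$$\mathbb E\|\mathbf a^+-\mathbf a\|_2^2\le CN\chi=o(\Theta^2).$$
So $\mathbf a^+/\Theta$ also converges in distribution to $\mathbf Z_\tau$.

Finally, there are $O(N)$ clusters, and sorting does not increase $\ell^2$ distances. By Lemma 2.3, for each $\eta>0$, a.a.s.
$$\|\mathbf a^+-\alpha(L_1,L_2,\dots)\|_2\le\eta\|\mathbf a^+\|_2+C_\eta\sqrt N\log n .$$
Since $\alpha/\Theta=\beta^{1/3}N^{-2/3}$, this completes the proof. ∎
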